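\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\scrD}{\mathscr{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\flag}{\mathcal{B}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
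\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title[The full twist and the unipotent variety]{The full twist, the unipotent variety \\ and Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct geometric approach to the theorem of Bonnaf\'e--Dudas--Rouquier on translation by the full twist. On the cohomology of Deligne--Lusztig varieties, translation is the tensor product with the cohomology of the preimage of the unipotent variety under the Lang map. This bimodule permutes the unipotent characters and shifts them by the predicted amount. The permutation is trivial except on twelve characters in types $E_7$ and $E_8$, which it exchanges in pairs. For all other characters we obtain the theorem as stated, without $D$-modules or cell subquotients. For these twelve we obtain a twisted formula in general, and the original one only under an extra hypothesis; we show that the isomorphism of functors used in the original proof fails for their cells.
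\end{abstract}

\maketitle

\section*{Introduction}

Let $\bfG$ be a connected reductive group over $\overline{\bbF}_p$, with Weyl group $W$, and let $F$ be an endomorphism of $\bfG$ having a power that is a Frobenius endomorphism. The varieties $\bfX(wF)$ of Deligne and Lusztig \cite{DeLu} were extended in \cite{BM,DMR} to varieties $\bfX(\bfb F)$, where $\bfb$ lies in the braid monoid of $W$ or in its completed version $\underline{B}_W^+$. Let $\bpi=\bfw_0^2$ be the full twist and $N$ the number of positive roots. Given a unipotent character $\rho$ of $\bfG^F$, let $a_\rho$ and $A_\rho$ be the valuation and the degree of its degree polynomial. Digne--Michel--Rouquier \cite[Conj.~3.3.24]{DMR} predicted that
\begin{equation}\tag{$*$}\label{eq:star}
 \big\langle \rho, H_c^i(\bfX(\bpi\bfb F))\big\rangle_{\bfG^F}
 =\big\langle \rho, H_c^{i-4N+2A_\rho}(\bfX(\bfb F))\big\rangle_{\bfG^F}
 \quad\text{for all } i\in\bbZ .
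\end{equation}
This is the main theorem of Bonnaf\'e--Dudas--Rouquier \cite[Thm.~B and Thm.~4.2]{BDR}. Their proof has two substantial inputs. The first describes the action of the full twist on the cell subquotients of the Hecke category, and is quoted from the work of Bezrukavnikov--Finkelberg--Ostrik on Harish-Chandra bimodules and $D$-modules \cite{BFO}. The second is Lusztig's compatibility of the horocycle functors with the cell filtrations.

\smallskip

We replace both by the study of one variety. Let $\calU\subset\bfG$ be the variety of unipotent elements and let
$$\bfY=\{y\in\bfG \mid F(y)y^{-1}\in\calU\}.$$
The group $\bfG^F$ acts on $\bfY$ by left and right translations.

\begin{thmA}
For every $\bfb\in\underline{B}_W^+$ there is an isomorphism of graded $\bfG^F$-modules
$$H_c^\bullet(\bfX(\bpi\bfb F))\simeq H_c^\bullet(\bfY)\otimes_{\bbK\bfG^F}H_c^\bullet(\bfX(\bfb F)).$$
\end{thmA}

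Representations of $\bfG^F$ are semisimple and the full twist is invertible. It follows that $H_c^\bullet(\bfY)$ can only permute the unipotent representations and shift them. The shift is found by comparing degrees with weights, and the permutation by counting points on $\bfY$.

\smallskip

The permutation is not always trivial. Consider the family of $\phi_{512,11}$ in type $E_7$, and the families of $\phi_{4096,11}$ and $\phi_{4096,26}$ in type $E_8$. We call these three families \emph{exceptional}. Each consists of two principal series characters and two other characters. For $\bfG$ simple, let $\rho\mapsto\rho^\dagger$ exchange the members of each of these six pairs and fix all other unipotent characters. In general $\rho$ is a tensor product indexed by the $F$-orbits of simple factors of the adjoint group, and $\rho^\dagger$ is obtained by applying this involution to the components indexed by orbits of odd cardinality.

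\begin{thmB}
Let $\rho$ be a unipotent character of $\bfG^F$ and let $\bfb\in\underline{B}_W^+$. For all $i\in\bbZ$,
$$ \big\langle \rho^\dagger, H_c^i(\bfX(\bpi\bfb F))\big\rangle_{\bfG^F}
 =\big\langle \rho, H_c^{i-4N+2A_\rho}(\bfX(\bfb F))\big\rangle_{\bfG^F}.$$
\end{thmB}

\begin{thmC}
Formula \eqref{eq:star} holds if and only if $\rho$ and $\rho^\dagger$ have the same multiplicity in each $H_c^j(\bfX(\bfb F))$. This is so in each of the following cases:
\begin{itemize}
\item[(i)] $\rho^\dagger=\rho$, which is automatic if $\bfG$ has no factor of type $E_7$ or $E_8$;
\item[(ii)] $\rho$ and $\rho^\dagger$ are Galois conjugate over $\bbQ_l$;
\item[(iii)] $\bfb=1$.
\end{itemize}
\end{thmC}

Case (iii) gives the cohomology of $\bfX(\bpi F)$ in all types. This is the consequence of \eqref{eq:star} that is used in \cite{BDR} to prove the disjointness conjecture of Brou\'e--Michel in type $A$.

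\smallskip

Theorem C falls short of the statement of \cite{BDR} in one respect: \emph{for the twelve exceptional characters, we do not prove \eqref{eq:star} outside cases {\rm(ii)} and {\rm(iii)}}. We know of no counterexample. The argument of \cite{BDR} does not settle these cases either. Proposition~\ref{prop:exceptional} shows that the isomorphism of functors on which it rests \cite[Thm.~1.1]{BDR} does not exist for the three exceptional cells.

\smallskip

The relation between $\calU$ and the full twist is not new. For numbers of points it goes back to Kawanaka \cite{Ka}. Trinh \cite{Tr} conjectured a topological refinement and proved an equivariant cohomological version in type $A$. Bezrukavnikov--Tolmachov \cite{BT} obtained the full twist of the completed monodromic Hecke category from the constant sheaf on $\calU$. Our Theorem~\ref{thm:kernel} is the equivariant form of their result, and we give a short proof of it in every characteristic. The point count of \S\ref{ssec:count} is the usual computation of Shintani descent \cite{DM85}. The two bounds of Section~\ref{sec:degree} are of the kind used by Elias--Hogancamp \cite{EH} for Rouquier complexes. Eteve \cite{Et} has recently treated disjointness for roots of the full twist by another method.

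\smallskip

Section 1 identifies the full twist with a sheaf built from $\calU$. In Section 2 we prove Theorem A and construct the permutation. Section 3 computes the shift. In Section 4 we determine the permutation and deduce Theorems B and C.

\bigskip

\noindent\textbf{General notation.}
Sheaves and representations have coefficients in $\bbK=\overline{\bbQ}_l$, where $l\neq p$. We identify $\bbK$ with $\mathbb{C}$ when speaking of Hermitian forms. Functors are derived, and a complex of $\bbK\bfG^F$-modules is identified with its graded cohomology. The constant sheaf on a subvariety $Z$, extended by zero, is written $\bbK_Z$. We fix an $F$-stable Borel subgroup $\bfB=\bfU\bfT$, where $\bfT$ is an $F$-stable maximal torus, and an integer $\delta\geq1$ such that $F^\delta$ is a split Frobenius endomorphism. The variety of Borel subgroups is $\flag$, and $\bfO(w)$ is the $\bfG$-orbit on $\flag\times\flag$ indexed by $w\in W$.

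%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The full twist and the unipotent variety}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Convolution}
We recall some standard facts, for which see \cite[Ch.~7]{Ac}. The category $\scrD=D^b_\bfG(\flag\times\flag)$ is monoidal for
$$\calF\star\calG=(p_{13})_!(p_{12}^*\calF\otimes p_{23}^*\calG).$$
Let $\Delta_w$, $\nabla_w$ and $L_w$ be the $!$-extension, the $*$-extension and the intermediate extension of $\bbK_{\bfO(w)}[\ell(w)]$. They become perverse after a shift by $N$. The unit is $\Delta_1$, the inverse of $\Delta_w$ is $\nabla_{w^{-1}}$, and $\nabla_x\star\nabla_y\simeq\nabla_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$. Verdier duality followed by $[-2N]$ is a duality $\bbD$ that commutes with $\star$ and exchanges $\Delta_w$ and $\nabla_w$. We put $\Delta_\bpi=\Delta_{w_0}\star\Delta_{w_0}$.

An object $\calF$ of $\scrD$ has constant cohomology sheaves on each $\bfO(w)$. Write $\calF_w$ for its stalk there. As Bruhat cells are affine spaces, we have
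\begin{equation}\label{eq:stalk}
(\calF\star\Delta_{w^{-1}})_1\simeq\calF_w[-\ell(w)].
\end{equation}

\subsection{A vanishing lemma}
Let $\tau:\bfB\to\bfT$ be the projection. We denote by $i$ the inclusion of the identity element in $\bfG$, $\bfB$ or $\bfT$.

\begin{lemma}\label{lem:vanishing}
Let $\calC$ be a complex on $\bfG$, equivariant for conjugation, such that $\calE=\tau_!(\calC|_\bfB)$ has locally constant cohomology sheaves. If $i^!\calC=0$, then $R\Gamma_c(\calU,\calC)=0$.
\end{lemma}

\begin{proof}
Let $r=\dim\bfT$. The class of the point $1\in\bfT$ is $W$-invariant, so it comes from a morphism $\bbK_{\{1\}}\to\bbK_{\bfT/W}[2r]$. Its pull-back by the Steinberg map $\bfG\to\bfT/W$ is a morphism $\gamma:\bbK_\calU\to\bbK_\bfG[2r]$. We obtain two maps, natural in $\calC$:
\begin{equation}\label{eq:twomaps}
R\Gamma_c(\calU,\calC)\longleftarrow i^!(\bbK_\calU\otimes\calC)\stackrel{\gamma}{\longrightarrow} i^!\calC[2r].
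\end{equation}
We claim that both are isomorphisms.

Let $\widetilde\bfG=\{(g,B)\in\bfG\times\flag\mid g\in B\}$ and let $\mu:\widetilde\bfG\to\bfG$ be the projection. It is a proper surjection between smooth connected varieties of equal dimension. The trace map therefore makes $\bbK_\bfG$ a direct summand of $\mu_*\bbK$, and $\calC$ a direct summand of $\mu_*\mu^*\calC$. It is enough to prove that the maps \eqref{eq:twomaps} for $\mu_*\mu^*\calC$ are isomorphisms.

By proper base change, they are obtained by applying $R\Gamma(\flag,-)$ to the analogous maps formed relatively to $\widetilde\bfG\to\flag$ and its unit section. This is a locally trivial fibration with fibre $\bfB$, and by equivariance $\mu^*\calC$ and $\mu^*\gamma$ are locally pulled back from the fibre. We are thus reduced to the maps
$$R\Gamma_c(\bfU,\calC)\longleftarrow i^!(\bbK_\bfU\otimes\calC|_\bfB)\longrightarrow i^!(\calC|_\bfB)[2r],$$
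the second being induced by the pull-back under $\tau$ of the class of $1\in\bfT$.

Conjugation by a strictly dominant cocharacter contracts $\bfB$ onto $\bfT$. By the contraction lemma \cite[Lemma~6]{Bra}, the $!$-restriction to $\bfT$ of an equivariant complex on $\bfB$ maps isomorphically to its image under $\tau_!$. Our maps become
$$\calE_1\longleftarrow i^!(\bbK_{\{1\}}\otimes\calE)\longrightarrow i^!\calE[2r].$$
The first is clearly an isomorphism. The second is the purity isomorphism, since $\bfT$ is smooth and $\calE$ has locally constant cohomology.
\end{proof}

\subsection{A model for the full twist}
Consider the smooth map $a:\bfG\times\flag\to\flag\times\flag$, $(g,B)\mapsto(B,{}^gB)$, and set
$$\calA=a_!\bbK_{\calU\times\flag}\in\scrD.$$
For $\calF\in\scrD$, the complex $\calA\star\calF$ is obtained by pulling $\calF$ back along $(u,B,B')\mapsto({}^uB,B')$ and taking cohomology with compact support along $u\in\calU$. For $\calF\star\calA$ one uses $(B,{}^{u^{-1}}B')$ instead. By equivariance,
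\begin{equation}\label{eq:central}
\calA\star\calF\simeq\calF\star\calA.
\end{equation}

\begin{theorem}\label{thm:kernel}
We have $\calA\simeq\Delta_\bpi[-2N]$.
\end{theorem}

\begin{proof}
Let $x\neq1$ in $W$, and let $\calC$ be the direct image of $a^*\nabla_x$ under $\bfG\times\flag\to\bfG$. We check the hypotheses of Lemma~\ref{lem:vanishing}.

Up to a shift, $i^!\calC$ is the cohomology of the $!$-restriction of $\nabla_x$ to the diagonal. It is therefore zero.

The complex $\tau_!(\calC|_\bfB)$ is the direct image of $a^*\nabla_x$ under $\bfB\times\flag\to\bfT$. Decompose $\flag$ into Bruhat cells. The cell of $w$ is parametrized by $u\mapsto{}^{uw}\bfB$, with $u$ in a subgroup $\bfU_w$ of $\bfU$. For $b\in\bfB$, write $u^{-1}bu=u't$ with $u'\in\bfU$ and $t=\tau(b)$. Then
$$a(b,{}^{uw}\bfB)=u\cdot({}^w\bfB,{}^{u'w}\bfB).$$
In the coordinates $(u,u',t)$ this does not depend on $t$. Each cell thus contributes a constant complex on $\bfT$, and $\tau_!(\calC|_\bfB)$ has locally constant cohomology.

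The lemma and the projection formula give
$$0=R\Gamma_c(\calU,\calC)\simeq R\Gamma(\flag\times\flag,\calA\otimes\nabla_x)\simeq R\Gamma(\bfO(1),\calA\star\nabla_{x^{-1}}).$$
A complex with constant cohomology sheaves and no hypercohomology is zero, as one sees in its lowest degree. Hence $(\calA\star\nabla_x)_1=0$ for all $x\neq1$. On the other hand, $\calA_1=R\Gamma_c(\bfU)\simeq\bbK[-2N]$.

For $w\in W$ we have $\nabla_{w_0}\star\Delta_{w^{-1}}\simeq\nabla_{w_0w^{-1}}$. So \eqref{eq:stalk} yields
$$(\calA\star\nabla_{w_0})_w\simeq(\calA\star\nabla_{w_0w^{-1}})_1[\ell(w)].$$
This is zero for $w\neq w_0$ and is $\bbK[-N]$ for $w=w_0$. Therefore $\calA\star\nabla_{w_0}\simeq\Delta_{w_0}[-2N]$, and it remains to convolve with $\Delta_{w_0}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The variety $\bfY$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Deligne--Lusztig varieties}\label{ssec:H}
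Let $\iota:\flag\to\flag\times\flag$, $B\mapsto(B,F(B))$. For $\calF\in\scrD$ and $\rho$ irreducible, we put
$$H(\calF)=R\Gamma(\flag,\iota^*\calF)\qquad\text{and}\qquad H^i_\rho(\calF)=\Hom_{\bfG^F}(\rho,H^i(\calF)).$$
The map $\bfG\times\flag\to\flag\times\flag$, $(g,B)\mapsto g\cdot\iota(B)$, is smooth because the Lang map is \'etale. It pulls $\calF$ back to $\bbK_\bfG\boxtimes\iota^*\calF$. So $\iota^*$ behaves on $\scrD$ like a smooth pull-back: it preserves purity, we have $H^i(L_w)=IH^{i+\ell(w)}(\overline{\bfX(wF)})$, and
\begin{equation}\label{eq:dual}
H(\bbD\calF)\simeq H(\calF)^*.
\end{equation}

An element $\bfb$ of $\underline{B}_W^+$ is a product of letters $\bfw$ and $\underline{\bfw}$, with $w\in W$. The variety $\bfX(\bfb F)$ consists of the sequences $(B_0,\dots,B_k)$ with $B_k=F(B_0)$ such that $(B_{j-1},B_j)$ lies in $\bfO(w)$ or in $\overline{\bfO(w)}$, according as the $j$-th letter is $\bfw$ or $\underline\bfw$. Let $K(\bfb)$ be the convolution of the constant sheaves on these $k$ subvarieties. Base change and Theorem~\ref{thm:kernel} give
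\begin{equation}\label{eq:Kb}
H(K(\bfb))\simeq R\Gamma_c(\bfX(\bfb F))\qquad\text{and}\qquad K(\bpi\bfb)\simeq\calA\star K(\bfb).
\end{equation}
The irreducible constituents of the $H(\Delta_w)$ are exactly the unipotent representations \cite[\S\S6--7]{DeLu}. As the $\Delta_w$ generate $\scrD$, every $H(\calF)$ has only unipotent constituents.

\subsection{Translation as a tensor product}
For a graded $\bbK\bfG^F$-module $V$, let
$$\Phi(V)=H_c^\bullet(\bfY)\otimes_{\bbK\bfG^F}V.$$
In view of \eqref{eq:Kb}, the next proposition proves Theorem A.

\begin{proposition}\label{prop:tensor}
There is an isomorphism $H(\calA\star\calF)\simeq\Phi(H(\calF))$, natural in $\calF\in\scrD$.
\end{proposition}

\begin{proof}
The left-hand side is $R\Gamma_c(\calU\times\flag,f^*\calF)$, where $f(u,B)=({}^uB,F(B))$. By Lang's theorem,
$$\bfY\times\flag\longrightarrow\calU\times\flag,\qquad(y,B)\longmapsto(F(y)y^{-1},{}^yB),$$
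is a Galois covering with group $\bfG^F$, acting by $g\cdot(y,B)=(yg^{-1},{}^gB)$. It takes left translation on $\bfY$ to conjugation on $\calU\times\flag$. Its composition with $f$ is $(y,B)\mapsto F(y)\cdot\iota(B)$. By equivariance, $f^*\calF$ pulls back to $\bbK_\bfY\boxtimes\iota^*\calF$, compatibly with both actions of $\bfG^F$. We conclude by the K\"unneth formula.
\end{proof}

\subsection{Counting points}\label{ssec:count}
Let $m$ be a positive multiple of $\delta$. Then $F^m$ acts on $\bfY$ and commutes with both actions of $\bfG^F$. Let $\Phi_m$ be the linear operator on class functions of $\bfG^F$ given on irreducible characters by
$$\Phi_m(\rho)(h)=\sum_i(-1)^i\Tr\big(hF^m,H_c^i(\bfY)\otimes_{\bbK\bfG^F}\rho\big).$$

We recall Shintani descent \cite[Ch.~I]{DM85}. Let $\sigma$ be the automorphism of $\bfG^{F^m}$ induced by $F$. For each $\sigma$-stable irreducible character $\chi$ of $\bfG^{F^m}$, choose an extension $\tilde\chi$ to $\bfG^{F^m}\rtimes\langle\sigma\rangle$. Write $h\in\bfG^F$ as $F^m(\alpha)\alpha^{-1}$ with $\alpha\in\bfG$. Then $h'=\alpha^{-1}F(\alpha)$ lies in $\bfG^{F^m}$, and we put $S_\chi(h)=\tilde\chi(h'\sigma)$. The $S_\chi$ form an orthonormal basis of the class functions on $\bfG^F$.

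Let $r(\chi)$ be the semisimple rank of a Levi subgroup carrying the cuspidal support of $\chi$.

\begin{proposition}\label{prop:count}
We have $\Phi_m(S_\chi)=\omega_\chi S_\chi$, where $\omega_\chi$ is a non-zero rational number of sign $(-1)^{r(\chi)}$. In particular, $\Phi_m$ is invertible and self-adjoint.
\end{proposition}

\begin{proof}
Let $\omega_\chi$ be the scalar by which the sum of the unipotent elements of $\bfG^{F^m}$ acts on $\chi$. Alvis--Curtis duality $D$ is an isometric involution. It sends the regular character to $|\bfG^{F^m}|_{p'}$ times the characteristic function of the unipotent elements, and $(-1)^{r(\chi)}D\chi$ is an irreducible character \cite[Ch.~8--9]{DM91}. Hence
$$\omega_\chi=|\bfG^{F^m}|_p\,D\chi(1)/\chi(1)$$
has the stated sign.

By the trace formula, $\Phi_m(\rho)(h)=|\bfG^F|^{-1}\sum_g\Lambda(h,g)\rho(g)$, where $\Lambda(h,g)$ is the number of $y\in\bfY$ such that $F^m(y)=hyg^{-1}$. Write $h=F^m(\alpha)\alpha^{-1}$, $g=F^m(\beta)\beta^{-1}$ and $y=\alpha x\beta^{-1}$. The equation becomes $x\in\bfG^{F^m}$. Moreover $F(y)y^{-1}$ is conjugate to $x^{-1}h'F(x)g'^{-1}$. The orthogonality relations on the coset $\bfG^{F^m}\sigma$ now give
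\begin{align*}
\Lambda(h,g)&=\#\{(x,u)\in\bfG^{F^m}\times\calU^{F^m}\mid x^{-1}(h'\sigma)x=ug'\sigma\}\\
&=\sum_\chi\sum_u\tilde\chi(h'\sigma)\overline{\tilde\chi(ug'\sigma)}
=\sum_\chi\omega_\chi S_\chi(h)\overline{S_\chi(g)}.\qedhere
\end{align*}
\end{proof}

\subsection{A permutation of the unipotent characters}

\begin{proposition}\label{prop:perm}
There are a permutation $\rho\mapsto\rho'$ of the unipotent characters and integers $n_\rho$ such that $\Phi(\rho)\simeq\rho'[-2N-n_\rho]$. Consequently,
\begin{equation}\label{eq:shift}
H^i_{\rho'}(\Delta_\bpi\star\calF)\simeq H_\rho^{i-n_\rho}(\calF)
\end{equation}
naturally in $\calF\in\scrD$.
\end{proposition}

\begin{proof}
Write $|V|$ for the length of a graded module $V$. Since $\Phi_m$ is invertible, $\Phi$ kills no simple module. By Theorem~\ref{thm:kernel} and Proposition~\ref{prop:tensor}, we get $|H(\calF)|\leq|H(\Delta_\bpi\star\calF)|$ for all $\calF$. Now $\bbD\Delta_\bpi$ is the inverse of $\Delta_\bpi$, so that $\Delta_\bpi\star\bbD(\Delta_\bpi\star\calF)\simeq\bbD\calF$. Using \eqref{eq:dual} twice, we find
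$$|H(\calF)|\leq|H(\Delta_\bpi\star\calF)|=|H(\bbD(\Delta_\bpi\star\calF))|\leq|H(\bbD\calF)|=|H(\calF)|.$$
Equality holds throughout, so $\Phi(\rho)$ has length one for each constituent $\rho$ of $H(\calF)$. This applies to every unipotent $\rho$. The resulting simple module $\rho'$ occurs in $H(\Delta_\bpi\star\calF)$, hence is unipotent. Finally, $\Phi_m(\rho)$ is a multiple of $\rho'$, so $\rho\mapsto\rho'$ is injective.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degrees and weights}\label{sec:degree}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Hecke algebra}
Let $\calH$ be the Hecke algebra of $W$ over $\bbZ[v,v^{-1}]$, normalized by $(T_s-v)(T_s+v^{-1})=0$. Let $c_w=\sum_yp_{y,w}T_y$ be the Kazhdan--Lusztig basis, with $c_s=T_s+v^{-1}$, and write $c_xc_y=\sum_zh_{x,y,z}c_z$. Let $\preccurlyeq$ be the two-sided preorder, for which $w_0$ is minimal, and let $\bfa$ be Lusztig's function. We use the following facts \cite[Ch.~8, 11, 13--15]{LuHecke}.
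\begin{itemize}
\item[(H1)] If $h_{x,y,z}\neq0$, then $z\preccurlyeq x$, $z\preccurlyeq y$ and $\deg h_{x,y,z}\leq\bfa(z)$. If $z\preccurlyeq x$, then $\bfa(z)\geq\bfa(x)$ and $xw_0\preccurlyeq zw_0$.
\item[(H2)] We have $(-1)^NT_{w_0}=\sum_x(-1)^{\ell(x)}p_{1,xw_0}c_x$, and $\deg p_{1,z}\leq-\bfa(z)$.
\end{itemize}

Let $R_w=\sum_i(-1)^iH^i_c(\bfX(wF))$. For each $F$-stable irreducible representation $E$ of $W$, choose a real extension $\tilde E$ to $W\rtimes\langle F\rangle$. Let $\tilde E_v$ be the corresponding module of the extended Hecke algebra, and let $R_{\tilde E}=|W|^{-1}\sum_w\Tr(wF,\tilde E)R_w$. For $\rho$ unipotent and $h\in\calH$, put
$$e_\rho(h)=\sum_E\langle\rho,R_{\tilde E}\rangle\Tr(hF,\tilde E_v).$$
This linear form is non-zero. We need two results of Lusztig \cite[3.8, 4.23, 4.26, 5.12]{LuBook}; for the Suzuki and Ree groups see also \cite[\S3.3]{DMR} and \cite[Ch.~4]{GM}.
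\begin{itemize}
\item[(L1)] $\sum_i(-1)^i\langle\rho,IH^i(\overline{\bfX(wF)})\rangle v^i=v^{\ell(w)}e_\rho(c_w)$.
\item[(L2)] The $E$ with $\langle\rho,R_{\tilde E}\rangle\neq0$ belong to a single two-sided cell $\Gamma$, which determines the family of $\rho$. We have $\bfa(\Gamma)=N-A_\rho$ and $\bfa(\Gamma w_0)=a_\rho$. On the corresponding modules, $c_z$ acts by zero unless $\Gamma\preccurlyeq z$, and $T_{w_0}^2$ acts by $v^{2(N-A_\rho-a_\rho)}$.
\end{itemize}

In the rest of this section we regard $\Delta_w$ and $L_w$ as mixed complexes for $F^\delta$, twisted by $(\ell(w)/2)$. Thus $L_w$ is pure of weight $0$. A mixed object $\calF$ has a class $[\calF]\in\calH$, in which $v$ records the weight. This class is additive in triangles and multiplicative for $\star$, and
$$[\Delta_w]=(-1)^{\ell(w)}T_w,\qquad[L_w]=(-1)^{\ell(w)}c_w.$$
By (L1), purity and additivity, we have
\begin{equation}\label{eq:euler}
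\sum_{i,k}(-1)^i\dim\mathrm{gr}_kH^i_\rho(\calF)\,v^k=e_\rho([\calF]),
\end{equation}
where $\mathrm{gr}_k$ is the part of weight $k$. If $\calF$ is pure of weight $0$, then $\dim H_\rho^i(\calF)$ is the absolute value of the coefficient of $v^i$ in $e_\rho([\calF])$.

\subsection{Computation of the shift}

\begin{proposition}\label{prop:degree}
We have $n_\rho=2(N-A_\rho)$. Moreover $\langle\rho',R_w\rangle=\langle\rho,R_w\rangle$ for all $w\in W$. In particular, $\rho$ and $\rho'$ lie in the same family.
\end{proposition}

\begin{proof}
The classes of $\Delta_\bpi\star\Delta_w$ and $\Delta_w$ agree at $v=1$. Taking Euler characteristics in \eqref{eq:shift} gives $\langle\rho',R_w\rangle=(-1)^{n_\rho}\langle\rho,R_w\rangle$. Hence $e_{\rho'}=\pm e_\rho$, the two characters have the same cell $\Gamma$, and it suffices to prove the first assertion.

Put $a=\bfa(\Gamma)=N-A_\rho$. Let $d$ be the largest of the degrees of the $e_\rho(c_z)$, for $z\in W$, and suppose that it is attained at $z=y$. The top degree of $H_\rho^\bullet(L_y)$ is $d$. Set
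$$\calP=\Delta_{w_0}\star\Delta_{w_0}\star L_y.$$
By \eqref{eq:shift}, the top degree of $H^\bullet_{\rho'}(\calP)$ is $d+n_\rho$. We compute it in a second way.

By (H2), the composition factors of $\Delta_{w_0}$ are twists of the $L_x$, of weights $-j$ with $j\geq\bfa(xw_0)$. So $H^i_{\rho'}(\calP)$ is filtered by subquotients of twists of the spaces
$$H^i_{\rho'}(L_x\star L_{x'}\star L_y),$$
and these subquotients are pure of weights $i-j-j'$, with $j\geq\bfa(xw_0)$ and $j'\geq\bfa(x'w_0)$. Such a space is non-zero only if $v^i$ occurs in
$$e_\rho(c_xc_{x'}c_y)=\sum_{u,z}h_{x',y,u}\,h_{x,u,z}\,e_\rho(c_z).$$
A non-zero term of this sum has $\Gamma\preccurlyeq z\preccurlyeq u\preccurlyeq x'$ and $z\preccurlyeq x$. By (H1), its degree is at most $d+2a$, and $j,j'\geq\bfa(\Gamma w_0)=a_\rho$. We have shown that
\begin{itemize}
\item[(a)] $H^i_{\rho'}(\calP)=0$ for $i>d+2a$;
\item[(b)] the weights of $H^i_{\rho'}(\calP)$ are at most $i-2a_\rho$.
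\end{itemize}

On the other hand, (L2) shows that $e_{\rho'}([\calP])=\pm v^{2a-2a_\rho}e_\rho(c_y)$, which has degree $d+2a-2a_\rho$. By \eqref{eq:euler}, this weight occurs in some $H^i_{\rho'}(\calP)$. Then $i\geq d+2a$ by (b). In view of (a), the top degree is exactly $d+2a$, and $n_\rho=2a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Determination of the permutation}

\begin{proposition}\label{prop:dagger}
If $\bfG$ is simple and adjoint, then $\rho'=\rho^\dagger$.
\end{proposition}

\begin{proof}
The module $\Phi(\rho)$ is simple and sits in even degree. So $F^\delta$ acts on it by a scalar $\lambda_\rho$, and $\Phi_m(\rho)=\lambda_\rho^{m/\delta}\rho'$. As $\Phi_m$ is self-adjoint, $\rho\mapsto\rho'$ is an involution, and $\lambda_\rho$ is real when $\rho'=\rho$.

Take $m$ divisible by $2\delta$. A fixed point of the involution gives a positive eigenvalue of $\Phi_m$. A transposition gives a $2\times2$ block of trace zero, hence one positive and one negative eigenvalue. The number of transpositions in a family is therefore the number of negative eigenvalues of $\Phi_m$ on its span. We count these by Proposition~\ref{prop:count}.

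Suppose that $\bfG^F$ is a Suzuki or Ree group. Let $I$ be a set of simple roots defining the cuspidal support of a $\sigma$-stable character $\chi$. Then $I$ is $W$-conjugate to $F(I)$, and $F$ exchanges long and short roots. So $I$ has as many long roots as short ones, and $r(\chi)=|I|$ is even. There is no negative eigenvalue, and $\rho'=\rho$.

Otherwise $F$ is a Frobenius endomorphism. For $m$ sufficiently divisible, Shoji's theorem says that the $S_\chi$ are Lusztig's almost characters, up to roots of unity (\cite{Sh85,Sh87}, see \cite[\S2]{Sh95}). We need only the following consequence: the span of a family of unipotent characters of $\bfG^F$ is also spanned by the $S_\chi$, with $\chi$ in the corresponding family of $\bfG^{F^m}$.

The split simple groups having a cuspidal unipotent character are those of types $B_{k^2+k}$, $C_{k^2+k}$, $D_{4k^2}$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ \cite[\S\S13.7--13.9]{Ca}. Only $E_7$ has odd rank. For $\chi$ unipotent, $r(\chi)$ is thus odd exactly when $\chi$ lies above one of the two cuspidal unipotent characters of $E_7$. There are two such $\chi$ in each exceptional family and none elsewhere.

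The involution is therefore trivial outside the exceptional families, and has no fixed point in them. It preserves the principal series, since it preserves multiplicities in $R_1$. This forces $\rho'=\rho^\dagger$.
\end{proof}

\begin{rmk}
Shoji's theorem is not needed in classical types. There a unipotent character is determined by its multiplicities in the $R_w$ \cite[\S6]{DM90}, so Proposition~\ref{prop:degree} already gives $\rho'=\rho$.
\end{rmk}

\subsection{Translation by the full twist}

\begin{proof}[Proof of Theorem B]
Suppose that $\bfG$ is simple and adjoint. Propositions~\ref{prop:perm}, \ref{prop:degree} and~\ref{prop:dagger} give $\Phi(\rho)\simeq\rho^\dagger[2A_\rho-4N]$, and we apply Theorem A.

The general case follows by the usual reductions \cite[\S2.3]{DMR}. Passing to the adjoint group changes neither the unipotent characters nor the cohomology of the $\bfX(\bfb F)$. By the K\"unneth formula, we may then assume that $F$ permutes cyclically the simple factors $\bfG_1,\dots,\bfG_k$ of $\bfG$. We have $\bfG^F\simeq\bfG_1^{F^k}$. Concatenating sequences of Borel subgroups identifies the cohomology of $\bfX(\bfb F)$ with that of a variety $\bfX(\bfb_1\cdots\bfb_kF^k)$ for $\bfG_1$. Replacing $\bfb$ by $\bpi\bfb$ inserts the full twist of $\bfG_1$ before each $\bfb_j$. By \eqref{eq:central} and \eqref{eq:Kb}, these $k$ full twists can be moved to the front without changing the cohomology. It remains to apply the simple case $k$ times, noting that $N$ and $A_\rho$ are $k$ times their analogues for $\bfG_1$.
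\end{proof}

\begin{proof}[Proof of Theorem C]
The equivalence follows from Theorem B applied to $\rho^\dagger$, since $A_{\rho^\dagger}=A_\rho$. Case (i) is then immediate. Case (ii) holds because the modules $H^j_c(\bfX(\bfb F))$ are defined over $\bbQ_l$. In case (iii) the variety is finite, and $\langle\rho^\dagger,R_1\rangle=\langle\rho,R_1\rangle$ by Propositions~\ref{prop:degree} and~\ref{prop:dagger}.
\end{proof}

In particular, for every $(\bfG,F)$ we have
$$H_c^\bullet(\bfX(\bpi F))\simeq\bigoplus_{\chi\in\mathrm{Irr}(W^F)}\rho_\chi^{\oplus\chi(1)}[2A_{\rho_\chi}-4N],$$
where $\rho_\chi$ is the principal series character attached to $\chi$.

\subsection{The exceptional families}
Let $\bfG$ be simple of type $E_7$ or $E_8$, with $F$ the Frobenius endomorphism of an $\bbF_q$-structure. The character field of an exceptional character is $\bbQ(\sqrt q)$ if it is in the principal series, and $\bbQ(\sqrt{-q})$ otherwise \cite[\S5]{Ge}. A non-trivial Galois conjugate of $\rho$ has the same multiplicities in the $R_w$, so it is $\rho^\dagger$. Thus Theorem~C(ii) applies when $q$, respectively $-q$, is not a square in $\bbQ_l$.

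We finish by explaining why the remaining cases do not follow from \cite{BDR}. For a two-sided cell $\Gamma$, let $\scrD_{\preccurlyeq\Gamma}$ and $\scrD_{\prec\Gamma}$ be the thick subcategories generated by the $L_w$ with $w\preccurlyeq\Gamma$ and $w\prec\Gamma$ respectively. The next statement is not used above.

\begin{proposition}\label{prop:exceptional}
Let $\Gamma$ be the cell of an exceptional family. Then the endofunctor $\Delta_\bpi\star-$ of $\scrD_{\preccurlyeq\Gamma}/\scrD_{\prec\Gamma}$ is not isomorphic to $[-2\bfa(\Gamma)]$.
\end{proposition}

\begin{proof}
Suppose that it is, and let $\rho$ be a principal series character of the family. The proof of \cite[Thm.~4.2]{BDR} then gives isomorphisms
$$H^i_\rho(\Delta_\bpi\star\calF)\simeq H_\rho^{i-2\bfa(\Gamma)}(\calF),$$
natural in $\calF\in\scrD$, since they come from an isomorphism between representing objects. Comparing with \eqref{eq:shift}, we get an isomorphism of functors $H^0_\rho\simeq H^0_{\rho^\dagger}$ on $\scrD$.

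For a simple reflection $s$, consider the restriction and Gysin maps
$$\bbK_{\overline{\bfO(s)}}\longrightarrow\bbK_{\bfO(1)}\longrightarrow\bbK_{\overline{\bfO(s)}}[2].$$
The variety $\overline{\bfX(sF)}$ is a disjoint union of projective lines, and $H^0(\bbK_{\bfO(1)})$ is the space $\bbK[\flag^F]$ of functions on their rational points. After applying $H^0$, the image of the first map consists of the functions that are constant on each line. The kernel of the second consists of those with sum zero on each line. These are the eigenspaces of the Hecke operator attached to $s$, for the eigenvalues $q$ and $-1$.

An isomorphism $H^0_\rho\simeq H^0_{\rho^\dagger}$ must respect these images and kernels. It therefore gives an isomorphism
$$\Hom_{\bfG^F}(\rho,\bbK[\flag^F])\simeq\Hom_{\bfG^F}(\rho^\dagger,\bbK[\flag^F])$$
of modules over the Hecke algebra $\mathrm{End}_{\bfG^F}(\bbK[\flag^F])$. This is impossible, since $\rho$ and $\rho^\dagger$ are distinct principal series characters.
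\end{proof}

\end{document}
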